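\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Singular times and Baillon's theorem]{Singular times of mild solutions and Baillon's theorem}
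\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacob, Schwenninger and Wintermayr showed that, for every unbounded semigroup generator, some bounded inhomogeneity drives the mild solution out of the domain at a given time. We prove that this can be made to happen precisely on any given null $G_\delta$-set, and on any $G_\delta$-set whatsoever if and only if $\rL^2$-maximal regularity fails. We determine all sets of such times on reflexive spaces, and all those of measure zero on arbitrary Banach spaces. We also show that a generator is bounded as soon as all control operators on one infinite-dimensional input space are $\rL^\infty$-admissible.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ generate a strongly continuous semigroup $\cS=(S(t))_{t\ge0}$ on a Banach space $X$, and consider
\begin{equation}\label{acp}
x'(t)=Ax(t)+f(t),\quad t\in[0,\tau],\qquad x(0)=0,
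\end{equation}
with mild solution $x_f(t)=(\cS*f)(t)=\int_0^tS(t-s)f(s)\dd s$. Every form of maximal regularity restricts the set of \emph{singular times}
\[
\Sigma(f)=\{t\in(0,\tau]\colon x_f(t)\notin D(A)\},
\]
at which the right-hand side of \eqref{acp} has no meaning in $X$. Maximal regularity with respect to $\rL^p$ makes it a null set. For $1<p<\infty$ this property does not depend on $p$ and implies analyticity \cite{Dore}; the converse holds on Hilbert spaces \cite{deS}, but not in general \cite{KL}. Maximal regularity with respect to continuous functions means that $\Sigma(f)$ is empty for all continuous $f$. By Baillon's theorem \cite{Bai,EG} it forces $A$ to be bounded unless $X$ contains $c_0$.

Jacob, Schwenninger and Wintermayr \cite[Theorem 2.9]{JSW} found that the exception disappears for bounded inhomogeneities: if $x_f(\tau)\in D(A)$ for all $f\in\rL^\infty((0,\tau),X)$, that is, if $A_{-1}$ is an $\rL^\infty$-admissible control operator, then $A$ is bounded. Recently, building on \cite{PS}, Arora, Preu\ss ler and Schwenninger \cite{APS} recovered this from the more general fact that $\rL^\infty$-admissibility always improves to admissibility with respect to an Orlicz space. In both results the hypothesis is that all solutions are regular at one and the same time.

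Here we allow the regular time to depend on $f$. For a nonempty set $E\subset(0,\tau]$, consider the condition
\begin{equation}\label{RE}
\text{for every } f\in\rL^\infty((0,\tau),X)\text{ there is }t\in E\text{ with }x_f(t)\in D(A).
\end{equation}
The result of \cite{JSW} concerns $E=\{\tau\}$. We determine the meaning of \eqref{RE} for every $E$, on every Banach space. \emph{If $E$ is a null set, then \eqref{RE} holds if and only if $A$ is bounded. Otherwise, \eqref{RE} holds if and only if $\cS$ has $\rL^2$-maximal regularity.} In particular, a single regular time for each bounded $f$ already implies maximal regularity. This follows from our main result, Theorem \ref{thm:main}, which decides for every $G_\delta$-set whether it equals $\Sigma(f)$ for some bounded $f$.

In Section \ref{sec:null} we find all null sets of this form. For unbounded $A$ they are exactly the null sets in one of three Borel classes. The class is decided by two objects which were tools in \cite{JSW}, the Favard space and $G_\delta$-embeddings. Thus the sets $\Sigma(f)$ are completely described whenever $X$ is reflexive or $\cS$ has $\rL^2$-maximal regularity. The one question we leave open is which sets of positive measure other than $G_\delta$-sets occur when maximal regularity fails and the Favard space is larger than $D(A)$.

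Section \ref{sec:U} strengthens \cite[Theorem 2.9]{JSW} in a second direction. By \cite[Proposition 1.4]{JSW}, that theorem says that $A$ is bounded if all control operators on \emph{all} input spaces are $\rL^\infty$-admissible. We show that \emph{any one} infinite-dimensional input space suffices; finite-dimensional ones do not, by \cite{JSZ}. An example in Section \ref{sec:ex} shows that the two improvements cannot be fully combined.

The models for our results are Zahorski's description of sets of non-differentiability \cite{Zah}, from which we borrow the use of rapidly shrinking open sets, and the work of Kahane and Katznelson on sets of divergence of Fourier series \cite[Section II.3]{Kat}. The random translations in Proposition \ref{prop:noMR} come from Stein's maximal principle \cite{Ste}. The three classes in Section \ref{sec:null} were suggested by the known Borel complexities of Polishable subgroups \cite{FS,Lup}. Neither Baillon's theorem nor its refinement is used in the proofs.

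\subsection{Notation and basic facts}
Banach spaces are complex, $\tau>0$ is fixed, and $|E|$ denotes Lebesgue measure. A \emph{cut-off} is a compactly supported smooth function $\RR\to[0,1]$. We write $X_1$ for $D(A)$ with the graph norm; norms of $X$-valued functions refer to the norm of $X$ unless $X_1$ is indicated. For small $r>0$ let $J_r=(I-rA)^{-1}$. As $r\to0$, we have $J_r\to I$ strongly on $X$ and on $X_1$.

\begin{definition}
A set $E\subset(0,\tau]$ is a \emph{singular set} if $E=\Sigma(f)$ for some $f\in\rL^\infty((0,\tau),X)$. The semigroup has \emph{$\rL^2$-maximal regularity} if, for every $f\in\rL^2((0,\tau),X)$, the set $\Sigma(f)$ is null and $Ax_f\in\rL^2((0,\tau),X)$.
\end{definition}

Replacing $A$ by $A-\omega$ and $f$ by $e^{-\omega t}f$ multiplies $x_f$ by $e^{-\omega t}$. In questions about these two notions we may therefore assume that $\cS$ is exponentially stable. We shall use three elementary facts.
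\begin{enumerate}
\item[(F1)] The map $f\mapsto x_f$ is bounded from $\rL^1((0,\tau),X_1)$ to $\rC([0,\tau],X_1)$.
\item[(F2)] Let $w\in\rW^{1,1}((0,\tau),X)$ satisfy $w(0)=0$ and $w(t)\in D(A)$ almost everywhere, with $Aw$ integrable. Then $w=\cS*(w'-Aw)$.
\item[(F3)] If $A$ is unbounded, there are $z_k\in D(A^2)$ with $\|Az_k\|=1$ and $\|z_k\|\to0$.
\end{enumerate}
For (F2), differentiate $s\mapsto S(t-s)J_rw(s)$. Note that $Aw=\lim_{r\to0}AJ_rw$ is automatically measurable. Fact (F3) holds because $D(A^2)$ is a core for $A$.

\section{Maximal regularity and singular times}\label{sec:main}

Our solutions will be series of regular functions. The following gliding hump lemma rules out cancellation between the terms.

\begin{lemma}\label{lem:sep}
Let $K_k\subset X_1$ be nonempty compact sets with $\max_{w\in K_k}\|w\|\to0$. After passing to a subsequence, $\sum_k\max_{w\in K_k}\|w\|<\infty$ and, for all $w_k\in K_k$ and all scalars $|c_k|\le1$,
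\begin{equation}\label{eq:sep}
\sum_kc_kw_k\in D(A)\quad\Longleftrightarrow\quad\sum_kc_kAw_k\text{ converges in }X.
\end{equation}
Given two sequences satisfying the hypothesis, the sets may be selected from them alternately.
\end{lemma}

We call a sequence with these properties \emph{separated}. Vectors are regarded as one-point sets.

\begin{proof}
We select sets, again denoted by $K_j$, and numbers $0<r_j\le1/j$ inductively. First take $K_j$ so far out in the given sequence, or in the one whose turn it is, that
\[
\Big(1+\sum_{i<j}\|AJ_{r_i}\|\Big)\max_{w\in K_j}\|w\|\le2^{-j}.
\]
By compactness we can then choose $r_j$ with
\[
\sum_{i\le j}\max_{w\in K_i}\|AJ_{r_j}w-Aw\|\le2^{-j}.
\]
For $x=\sum_kc_kw_k$ this gives $\|AJ_{r_j}x-\sum_{k\le j}c_kAw_k\|\le2^{1-j}$. If $x\in D(A)$, then $AJ_{r_j}x\to Ax$, so the series on the right of \eqref{eq:sep} converges. The converse holds since $A$ is closed.
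\end{proof}

The next construction deals with null sets.

\begin{proposition}\label{prop:null}
Let $(z_k)$ be as in {\rm(F3)} with $\sum_k\|z_k\|<\infty$, and let $N\subset(0,\tau]$ be a null $G_\delta$-set. Then there are $f\in\rL^\infty((0,\tau),X)$ and cut-offs $\chi_k$ such that
\begin{enumerate}
\item $x_f(t)-\sum_k\chi_k(t)z_k\in D(A)$ for all $t\in[0,\tau]$;
\item if $t\in N$, then $\chi_k(t)\ge1/2$ for infinitely many $k$;
\item if $t\notin N$, then $\chi_k(t)=0$ for all but finitely many $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $N=\bigcap_jO_j$ with open sets $O_j\subset(0,\tau+1)$, split $\NN$ into infinite sets $\Lambda_1,\Lambda_2,\dots$, and put $G_1=O_1$.

Suppose that the open set $G_j\supset N$ has been defined. Take a locally finite partition of unity on $G_j$ by cut-offs supported in $G_j$, at most two of which are nonzero at any point. Since $z_k\to0$, we can label its members as $\chi_k$, with distinct indices $k\in\Lambda_j$, so that
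\[
\sum_{k\in\Lambda_j}\|\chi_k'\|_\infty\|z_k\|\le2^{-j}.
\]
Here $\chi_k=0$ for the unused indices. The function $g_j=\sum_{k\in\Lambda_j}\chi_kAz_k$ satisfies $\|g_j\|_\infty\le1$, vanishes off $G_j$, and is continuous from $G_j$ to $X_1$. The locally finite measure $\|g_j(s)\|_{X_1}\dd s$ on $G_j$ is outer regular and vanishes on $N$. Hence there is an open set $G_{j+1}$ with
\begin{equation}\label{eq:G}
N\subset G_{j+1}\subset G_j\cap O_{j+1},\qquad\int_{G_{j+1}}\|g_j(s)\|_{X_1}\dd s\le2^{-j}.
\end{equation}
This completes the induction. Since $\bigcap_jG_j=N$, assertions (2) and (3) hold.

Now put
\[
f_j=\sum_{k\in\Lambda_j}\chi_k'z_k-\one_{G_j\setminus G_{j+1}}g_j,\qquad f=\sum_jf_j.
\]
The sets $G_j\setminus G_{j+1}$ are disjoint, so the last series converges pointwise, with partial sums bounded by $2$. By (F2) and dominated convergence,
\[
x_{f_j}=\sum_{k\in\Lambda_j}\chi_kz_k+\cS*(\one_{G_{j+1}}g_j).
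\]
Summing over $j$, we obtain (1) from \eqref{eq:G} and (F1).
\end{proof}

For sets of positive measure, we need to know that a failure of maximal regularity can be observed with uniformly small data and at most times simultaneously. The scalar harmonic analysis used in the proof can be found in \cite[Chapters 2, 5 and 6]{Duo}.

\begin{proposition}\label{prop:noMR}
Suppose that $\cS$ is exponentially stable and does not have $\rL^2$-maximal regularity. Then for every $\eta>0$ there is $v\in\rC^1([0,\tau],X_1)$ with
\[
\|v\|_\infty+\|v'-Av\|_\infty\le\eta,\qquad|\{t\in[0,\tau]\colon\|Av(t)\|\le1\}|\le\eta.
\]
\end{proposition}

\begin{proof}
The resolvent of $A$ is bounded on the imaginary axis. If $\cS$ is not analytic, then $\sup_{\beta\in\RR}\|A(i\beta-A)^{-1}\|=\infty$. In this case take $v(t)=e^{i\beta t}(i\beta-A)^{-1}y$, where $\|y\|$ is small and $\|A(i\beta-A)^{-1}y\|>1$.

Assume from now on that $\cS$ is analytic. Then $\|A^2S(t)\|\le Ct^{-2}$ for $t>0$. The kernel given by $\kappa(t)=AS(t)$ for $t>0$ and $\kappa(t)=0$ for $t<0$ therefore satisfies
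\begin{equation}\label{eq:ker}
\|\kappa(t-s)-\kappa(t)\|\le C|s|t^{-2},\qquad|t|\ge2|s|>0.
\end{equation}
Let $\mathcal D$ be the space of compactly supported functions in $\rL^\infty(\RR,X_1)$, and set
\[
Th(t)=\int_{-\infty}^tS(t-s)Ah(s)\dd s,\qquad h\in\mathcal D.
\]
The function $Th$ is continuous and decays exponentially. For $t\notin\supp h$ it equals $\int\kappa(t-s)h(s)\dd s$.

\emph{Step 1: There is no constant $C$ such that $\alpha|\{\|Th\|>\alpha\}|\le C\|h\|_{\rL^1}$ for all $h\in\mathcal D$ and $\alpha>0$.}
Suppose there were one. We use the sharp function estimate of Alvarez and P\'erez \cite{AP}. Let $\mathcal Mh$ be the Hardy--Littlewood maximal function of $\|h(\cdot)\|$. Given an interval $I$ with centre $c$ and a point $t\in I$, put $h_1=\one_{2I}h$ and $h_2=h-h_1$. By \eqref{eq:ker}, $\|Th_2(s)-Th_2(c)\|\le C\mathcal Mh(t)$ for $s\in I$. By the assumed weak-type bound and Kolmogorov's inequality, the mean of $\|Th_1\|^{1/2}$ over $I$ is at most $C(\|h_1\|_{\rL^1}/|I|)^{1/2}$. Hence
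\[
\frac1{|I|}\int_I\Big|\|Th(s)\|^{1/2}-\|Th_2(c)\|^{1/2}\Big|\dd s\le C(\mathcal Mh(t))^{1/2}.
\]
Thus the sharp maximal function of $\|Th\|^{1/2}\in\rL^4(\RR)$ is dominated by $C(\mathcal Mh)^{1/2}$. The Fefferman--Stein inequality in $\rL^4$ and the maximal theorem in $\rL^2$ give $\|Th\|_{\rL^2}\le C\|h\|_{\rL^2}$. As $\mathcal D$ is dense in $\rL^2(\RR,X)$ and $A$ is closed, $\cS$ has $\rL^2$-maximal regularity, a contradiction.

\emph{Step 2: For $0<\varepsilon<1$ there are $L\in\tau\NN$ and $p\in\mathcal D$ with}
\begin{equation}\label{eq:p}
\|p\|_{\rL^1}\le6\varepsilon^2L,\qquad|\{t\in[0,L]\colon\|Tp(t)\|\le3\}|\le4\varepsilon L.
\end{equation}
By Step 1 and homogeneity there is $h\in\mathcal D$ such that the set $F=\{\|Th\|>1/\varepsilon\}$ satisfies $\|h\|_{\rL^1}<\varepsilon^3|F|$. Choose $L\in\tau\NN$ with $F\subset[-L,L]$, and an integer $n$ between $3L/(\varepsilon|F|)$ and $6L/(\varepsilon|F|)$. Let
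\[
p=\sum_{i=1}^na_ih(\cdot-\sigma_i),
\]
where the $a_i$ are uniformly distributed in $[-1,1]$, the $\sigma_i$ are uniformly distributed in $[-L,2L]$, and all are independent. The first bound in \eqref{eq:p} holds for every outcome.

Fix $t\in[0,L]$. The probability that no $t-\sigma_i$ lies in $F$ equals
\[
\big(1-|F|/(3L)\big)^n\le e^{-1/\varepsilon}\le\varepsilon.
\]
If $t-\sigma_i\in F$ for some $i$, take the first such $i$ and fix all variables except $a_i$. The values of $a_i$ for which $\|Tp(t)\|\le3$ form a set of diameter at most $6\varepsilon$, hence of probability at most $3\varepsilon$. Altogether $\|Tp(t)\|\le3$ with probability at most $4\varepsilon$. By Fubini's theorem, some outcome satisfies \eqref{eq:p}.

\emph{Step 3: Passage to uniformly small data.}
In this step $C$ depends only on $\cS$. Take the Calder\'on--Zygmund intervals $I_m$ of $\|p(\cdot)\|$ at height $\varepsilon$; their total length is at most $6\varepsilon L$. Let $g$ be equal to the mean of $p$ on each $I_m$ and to $p$ elsewhere, and let $b=p-g$. Then $g,b\in\mathcal D$ and $\|g\|_\infty\le2\varepsilon$. Since $b$ has mean zero on each $I_m$ and vanishes elsewhere, \eqref{eq:ker} yields
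\[
\int_{\RR\setminus\bigcup_m2I_m}\|Tb(t)\|\dd t\le C\|b\|_{\rL^1}\le C\varepsilon^2L.
\]
So $\|Tb\|\le1$ outside a set of measure $C\varepsilon L$. By \eqref{eq:p}, the set of $t\in[0,L]$ with $\|Tg(t)\|\le2$ has measure at most $C\varepsilon L$. After translating $g$ by a suitable multiple of $\tau$, we have
\[
|\{t\in[0,\tau]\colon\|Tg(t)\|\le2\}|\le C\varepsilon\tau.
\]
Since $Tg$ is uniformly continuous and $T$ commutes with mollification, there is $\tilde g\in\rC_c^\infty(\RR,X_1)$ with $\|\tilde g\|_\infty\le2\varepsilon$ and $\|T\tilde g-Tg\|_\infty\le1$. The function $v(t)=\int_{-\infty}^tS(t-s)\tilde g(s)\dd s$ satisfies $v'-Av=\tilde g$, $Av=T\tilde g$ and $\|v\|_\infty\le C\varepsilon$. It remains to take $\varepsilon$ small.
\end{proof}

Combining the two constructions gives the main result.

\begin{theorem}\label{thm:main}
Let $\cS$ be a strongly continuous semigroup with unbounded generator $A$ on a Banach space $X$. For a $G_\delta$-set $E\subset(0,\tau]$ the following are equivalent:
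\begin{enumerate}
\item there is $f\in\rL^\infty((0,\tau),X)$ with $\Sigma(f)=E$;
\item $E$ is a null set, or $\cS$ does not have $\rL^2$-maximal regularity.
\end{enumerate}
If $\rL^2$-maximal regularity fails, there is also $g\in\rC([0,\tau],X)$ with $\Sigma(g)\subset E$ and $|E\setminus\Sigma(g)|=0$.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) holds by definition. If $E$ is null, take a separated sequence $(z_k)$ as in (F3) and apply Proposition \ref{prop:null} with $N=E$. By \eqref{eq:sep}, $x_f(t)\in D(A)$ if and only if $\sum_k\chi_k(t)Az_k$ converges, which happens exactly for $t\notin E$.

Now suppose that maximal regularity fails. We may assume that $\cS$ is exponentially stable. Write $E=\bigcap_kO_k$ with decreasing open sets $O_k\subset(0,\tau+1)$. Choose cut-offs $\psi_k$ supported in $O_k$ with $|\{t\in E\colon\psi_k(t)\ne1\}|\le2^{-k}$. Let $v_k$ be given by Proposition \ref{prop:noMR} for $\eta=2^{-k}/(1+\|\psi_k'\|_\infty)$, and put
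\[
w_k=\psi_kv_k,\qquad g_k=\psi_k'v_k+\psi_k(v_k'-Av_k).
\]
Then $g_k$ is continuous, $w_k=x_{g_k}$ by (F2), and both $\|g_k\|_\infty$ and $\|w_k\|_\infty$ are at most $2^{-k}$. By the Borel--Cantelli lemma there is a null set $N\subset E$ such that
\begin{equation}\label{eq:BC}
\text{for each }t\in E\setminus N,\qquad\|Aw_k(t)\|>1\text{ for all large }k.
\end{equation}
Since $E$ is a $G_\delta$-set, we can enlarge $N$ to a null $G_\delta$-subset of $E$.

Take $(z_k)$ as in (F3). By Lemma \ref{lem:sep} we may pass to subsequences, which preserves the properties above, so that
\[
w_1([0,\tau]),\ \{z_1\},\ w_2([0,\tau]),\ \{z_2\},\ \dots
\]
is separated. Let $f_0$ and $\chi_k$ be given by Proposition \ref{prop:null} for $N$ and this sequence $(z_k)$. Put $g=\sum_kg_k$ and $f=g+f_0$. By \eqref{eq:sep}, $x_f(t)\in D(A)$ if and only if
\[
Aw_1(t)+\chi_1(t)Az_1+Aw_2(t)+\chi_2(t)Az_2+\cdots
\]
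converges. For $t\notin E$ only finitely many terms are nonzero. For $t\in E$ the terms do not tend to zero, by \eqref{eq:BC} if $t\notin N$ and by Proposition \ref{prop:null}(2) if $t\in N$. Thus $\Sigma(f)=E$. In the same way, $E\setminus N\subset\Sigma(g)\subset E$.
\end{proof}

\begin{corollary}\label{cor:RE}
Let $\cS$ be any strongly continuous semigroup and let $E\subset(0,\tau]$ be nonempty.
\begin{enumerate}
\item If $E$ is a null set, then \eqref{RE} holds if and only if $A$ is bounded.
\item If $E$ is not a null set, then \eqref{RE} holds if and only if $\cS$ has $\rL^2$-maximal regularity.
\item $\cS$ has $\rL^2$-maximal regularity if and only if, for every continuous $f$, we have $x_f(t)\in D(A)$ on a set of positive measure.
\end{enumerate}
\end{corollary}

\begin{proof}
If $A$ is bounded, then $\Sigma(f)$ is always empty and maximal regularity holds. Otherwise apply Theorem \ref{thm:main} to a null $G_\delta$-set containing $E$ for (1), and to $(0,\tau]$ for (2) and (3).
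\end{proof}

\section{The singular sets of measure zero}\label{sec:null}

Whether there are singular sets other than $G_\delta$-sets depends on the Favard space
\[
\Fav(\cS)=\Big\{x\in X\colon\limsup_{t\to0^+}t^{-1}\|S(t)x-x\|<\infty\Big\}
\]
and on the condition
\begin{equation}\label{G}\tag{G}
\text{every closed bounded separable subset of $X_1$ is a $G_\delta$-set in $X$.}
\end{equation}
For separable $X$, condition \eqref{G} says that the resolvent of $A$ is a $G_\delta$-embedding in the sense of Bourgain and Rosenthal \cite{BR}.

Neither notion is affected by rescaling, so in this section we assume that $\cS$ is exponentially stable. Let $M=\sup_{t\ge0}\|S(t)\|$ and
\[
[x]=\sup_{r>0}\|AJ_rx\|\in[0,\infty],\qquad x\in X.
\]
Then $\Fav(\cS)=\{x\colon[x]<\infty\}$, see \cite[Proposition II.5.12]{EN}. The function $[\,\cdot\,]$ is lower semicontinuous on $X$. On $D(A)$ it is equivalent to the graph norm, as $\|Ax\|\le[x]\le M\|Ax\|$. Moreover, $x\in D(A)$ if and only if $(AJ_{1/n}x)_n$ is a Cauchy sequence, so $D(A)$ is an $F_{\sigma\delta}$-set in $X$.

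\begin{lemma}\label{lem:G}
Condition \eqref{G} holds if and only if $P\cap D(A)$ is a $G_\delta$-set in $X$ for every closed separable set $P\subset X$ on which $[\,\cdot\,]$ is bounded.
\end{lemma}

\begin{proof}
For such $P$, the set $P\cap D(A)$ is closed and bounded in $X_1$. It is also separable there, since it lies in the $X_1$-closure of $\bigcup_nJ_{1/n}P$. This proves necessity.

Conversely, let $K\subset X_1$ be closed, bounded and separable. Its closure $P$ in $X$ is of the kind considered. Each $x\in(P\cap D(A))\setminus K$ is the centre of a ball $\{y\in X\colon[y-x]\le r\}$, $r>0$, which misses $K$. These balls are closed in $X$, and by separability in $X_1$ countably many of them cover $(P\cap D(A))\setminus K$. So $K$ arises from the $G_\delta$-set $P\cap D(A)$ by removing an $F_\sigma$-set.
\end{proof}

Let $\mathcal W$ be the space of all $w\in\rW^{1,\infty}((0,\tau),X)$ such that $\sup_t[w(t)]<\infty$ and $w(t)\in D(A)$ almost everywhere. By (F2),
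\begin{equation}\label{eq:W}
\text{for }w\in\mathcal W\text{ there is }f\in\rL^\infty((0,\tau),X)\text{ with }x_f(t)=tw(t).
\end{equation}
Given $w_n\in\mathcal W$, we can choose $\varepsilon_n>0$ with $\sum_n\varepsilon_n(\|w_n\|_{\rW^{1,\infty}}+\sup_t[w_n(t)])<\infty$. For each $t$, those terms $\varepsilon_nw_n(t)$ which lie in $D(A)$ then form an absolutely convergent series in $X_1$. Hence $w=\sum_n\varepsilon_nw_n$ belongs to $\mathcal W$, and
\begin{equation}\label{eq:sum}
w(t)-\sum_{n\colon w_n(t)\notin D(A)}\varepsilon_nw_n(t)\in D(A),\qquad t\in[0,\tau].
\end{equation}

The next lemma rests on Hurewicz's theorem \cite[Theorem 21.18]{Kec}: if a Borel subset $Y$ of a Polish space $P$ is not a $G_\delta$-set, then there is a Cantor set $\Gamma\subset P$ such that $\Gamma\cap Y$ is countable and dense in $\Gamma$.

\begin{lemma}\label{lem:tree}
Suppose that \eqref{G} fails. Then $\Fav(\cS)\ne D(A)$, and for every nowhere dense null $G_\delta$-set $H\subset(0,\tau]$ there is $w\in\mathcal W$ with $\{t\colon w(t)\notin D(A)\}=H$.
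\end{lemma}

\begin{proof}
Lemma \ref{lem:G} and Hurewicz's theorem provide a Cantor set $\Gamma\subset X$ on which $[\,\cdot\,]$ is bounded, such that $Q=\Gamma\cap D(A)=\{q_1,q_2,\dots\}$ is countable and dense in $\Gamma$. The points of $\Gamma\setminus Q$ lie in $\Fav(\cS)\setminus D(A)$.

Let $Z=\overline H$ and write $H=\bigcap_jO_j$ with bounded open sets $O_j$. Fix a summable family of positive numbers $\delta_s$, indexed by the finite sequences $s$ of natural numbers. On a tree of such sequences we construct open sets $V_s\subset\RR$, points $p_s\in Q$, and closed balls $D_s\subset X$ of positive radius centred at $p_s$. At the root take $V_\emptyset=\RR$ and any $p_\emptyset$ and $D_\emptyset$.

Let $s$ be a node of length $j-1$. Since $Z$ is nowhere dense, $Z\cap V_s\cap O_j$ can be covered by countably many disjoint open intervals $I_{s'}\subset V_s\cap O_j$ with endpoints outside $Z$. We index them by the successors $s'$ of $s$. As $Z\cap I_{s'}$ is compact, there is a cut-off $\chi_{s'}$ supported in $I_{s'}$ which equals $1$ on an open set $V_{s'}\supset Z\cap I_{s'}$. Since $Q$ has no isolated points, we can choose $p_{s'}\in Q\setminus\{q_j\}$ in the interior of $D_s$ with
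\[
\|\chi_{s'}\|_{\rC^1}\|p_{s'}-p_s\|\le\delta_{s'}.
\]
Finally, choose the ball $D_{s'}\subset D_s$ so that it misses $q_j$.

Writing $s^-$ for the predecessor of $s$, put
\[
w=p_\emptyset+\sum_{s\ne\emptyset}\chi_s\,(p_s-p_{s^-}).
\]
The series converges in $\rC^1([0,\tau],X)$. For fixed $t$, the nodes $s$ with $t\in I_s$ form a chain, and $\chi_s(t)=1$ for each of them except possibly the last. If $t\notin H$, the chain is finite and $w(t)$ is a convex combination of two points of $Q$. If $t\in H$, the chain is infinite and $w(t)$ is the limit of the points $p_s$ along it. This limit lies in $\Gamma$ and in all the corresponding balls $D_s$, hence in $\Gamma\setminus Q$. In both cases $[w(t)]\le\sup_{x\in\Gamma}[x]$.
\end{proof}

\begin{theorem}\label{thm:null}
Let $A$ be an unbounded generator. Exactly one of the following three cases occurs.
\begin{enumerate}
\item $\Fav(\cS)=D(A)$. Let $\mathfrak B$ be the class of $G_\delta$-sets.
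\item $\Fav(\cS)\ne D(A)$ and \eqref{G} holds. Let $\mathfrak B$ be the class of unions of a $G_\delta$-set and an $F_\sigma$-set.
\item \eqref{G} fails. Let $\mathfrak B$ be the class of $G_{\delta\sigma}$-sets.
\end{enumerate}
In each case every singular set belongs to $\mathfrak B$, and every null subset of $(0,\tau]$ which belongs to $\mathfrak B$ is a singular set.
\end{theorem}

\begin{proof}
The cases exclude each other by Lemma \ref{lem:tree}. Let $f$ be bounded. Since $x_f$ is continuous and $D(A)$ is an $F_{\sigma\delta}$-set, $\Sigma(f)$ is always a $G_{\delta\sigma}$-set. The sets $T_n=\{t\in[0,\tau]\colon[x_f(t)]\le n\}$ are compact, and
\[
\Sigma(f)=\Big([0,\tau]\setminus\bigcup_nT_n\Big)\cup\bigcup_n\big(T_n\cap\Sigma(f)\big).
\]
The first set on the right is a $G_\delta$-set. In case (1), each $T_n\cap\Sigma(f)$ is empty. In case (2) it is an $F_\sigma$-set, by Lemma \ref{lem:G} with $P=x_f(T_n)$. Thus $\Sigma(f)\in\mathfrak B$.

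Conversely, let $E\in\mathfrak B$ be a null subset of $(0,\tau]$. It suffices to find a $G_\delta$-set $E_0\subset E$ and $w\in\mathcal W$ with
\begin{equation}\label{eq:goal}
\{t\colon w(t)\notin D(A)\}=E\setminus E_0.
\end{equation}
Indeed, Theorem \ref{thm:main} and \eqref{eq:W} then give bounded functions with the disjoint singular sets $E_0$ and $E\setminus E_0$, and their sum has singular set $E$. In case (1) take $E_0=E$ and $w=0$.

In case (2), let $E_0$ be the $G_\delta$-part of $E$. Then $E\setminus E_0$ is an $F_\sigma$-set, hence a union of at most countably many nonempty compact null sets $Z_n$. Take $y\in\Fav(\cS)\setminus D(A)$ and set $J_0=I$. The map $r\mapsto J_ry$ is continuous on $[0,\infty)$, and on $(0,\infty)$ its derivative $AJ_r^2y$ has norm at most $M[y]$. Also $[J_ry]\le M[y]$. Therefore
\[
w_n(t)=J_{\dist(t,Z_n)}\,y
\]
is Lipschitz and differentiable almost everywhere, and belongs to $\mathcal W$. It equals $y$ on $Z_n$ and takes values in $D(A)$ elsewhere. By \eqref{eq:sum}, $w=\sum_n\varepsilon_nw_n$ satisfies $w(t)-\sum_n\varepsilon_n\one_{Z_n}(t)y\in D(A)$, which gives \eqref{eq:goal}.

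In case (3), the Baire property of $E$ yields a $G_\delta$-set $E_0\subset E$ such that $E\setminus E_0$ is meagre. Being a meagre $G_{\delta\sigma}$-set, $E\setminus E_0$ is a countable union of nowhere dense $G_\delta$-sets $H_n$. We may take these to be disjoint. Indeed, the complement of $H_1\cup\dots\cup H_{n-1}$ is an increasing union of closed sets, and intersecting $H_n$ with their successive differences splits $H_n\setminus\bigcup_{m<n}H_m$ into disjoint $G_\delta$-sets. Now let $w_n$ be given by Lemma \ref{lem:tree} for $H_n$. The sum in \eqref{eq:sum} has exactly one term if $t\in E\setminus E_0$, and none otherwise. This proves \eqref{eq:goal}.
\end{proof}

On reflexive spaces $\Fav(\cS)=D(A)$, see \cite[Corollary II.5.21]{EN}. Hence Theorems \ref{thm:main} and \ref{thm:null} give a complete description in the following situations.

\begin{corollary}
Let $A$ be an unbounded generator.
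\begin{enumerate}
\item If $\cS$ has $\rL^2$-maximal regularity, the singular sets are exactly the null subsets of $(0,\tau]$ in the class $\mathfrak B$.
\item If $X$ is reflexive, the singular sets are exactly the null $G_\delta$-subsets of $(0,\tau]$ when $\cS$ has $\rL^2$-maximal regularity, and all $G_\delta$-subsets of $(0,\tau]$ when it does not.
\end{enumerate}
\end{corollary}

\begin{example}
The diagonal generator $Ax=(-kx_k)_k$, with maximal domain, realizes all three cases. On $\ell^2$ we are in case (1). On $c_0$, where it is Kato's example \cite[Example 2.3]{JSW}, we are in case (3), because $G_\delta$-embeddings defined on $c_0$ are bounded below \cite[Proposition 2.2]{BR}. Finally, let $X$ be the James space of null sequences of finite quadratic variation. Then $(1/k)_k\in\Fav(\cS)\setminus D(A)$. For every $x\in\Fav(\cS)$ the sequence $(kx_k)_k$ has finite quadratic variation, so it converges. Such an $x$ therefore lies in $D(A)$ if and only if $\liminf_k|kx_k|=0$, which is a $G_\delta$-condition. By Lemma \ref{lem:G} we are in case (2).
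\end{example}

\section{Admissibility with a fixed input space}\label{sec:U}

We return to an arbitrary semigroup and consider inhomogeneities $f=B_0u$, where $B_0\in\cL(U,X)$ and the Banach space $U$ is prescribed. If $\dim U=\infty$, then $U^*$ contains a weak$^*$ null sequence of unit vectors, by the Josefson--Nissenzweig theorem \cite[Chapter XII]{Die}. By Dvoretzky's theorem \cite[Chapter 19]{DJT}, it also contains, for every finite index set $F$, vectors $(e_k^*)_{k\in F}$ with
\begin{equation}\label{eq:Dv}
\tfrac12\|a\|_{\ell^2}\le\Big\|\sum_{k\in F}a_ke_k^*\Big\|\le\|a\|_{\ell^2},\qquad a\in\mathbb C^F.
\end{equation}

\begin{lemma}\label{lem:U}
Let $\dim U=\infty$ and let $(y_k)$ be a sequence of unit vectors in $X$. There are $u_k\in U$ and $u_k^*\in U^*$ of norm at most $1$ such that
\begin{enumerate}
\item $B_0e=\sum_k\langle e,u_k^*\rangle y_k$ converges for all $e\in U$, and so defines $B_0\in\cL(U,X)$;
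\item $B_0u_k\to0$ weakly;
\item $\sum_k\langle u_k,u_k^*\rangle y_k$ diverges.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\subset\NN$ let $\nu(F)=\sup_{\|x^*\|\le1}\sum_{k\in F}|\langle y_k,x^*\rangle|$. If $F$ is finite, then $\nu(F)=\max_{|c_k|\le1}\|\sum_{k\in F}c_ky_k\|$.

Suppose first that $\nu(\NN)<\infty$, and let $(u_k^*)$ be a weak$^*$ null sequence of unit vectors. Then (1) holds. Choose unit vectors $e_k\in U$ with $|\langle e_k,u_k^*\rangle|\ge3/4$. There are indices $k_1<k_2<\cdots$ such that $\lim_i\langle e_{k_i},u_l^*\rangle$ exists for every $l$ and $|\langle e_{k_{i-1}},u_{k_i}^*\rangle|\le1/4$ for $i\ge2$. Put $u_{k_i}=\frac12(e_{k_i}-e_{k_{i-1}})$ for $i\ge2$, and $u_k=0$ for all other $k$. Then $|\langle u_{k_i},u_{k_i}^*\rangle|\ge1/4$, which gives (3). Since $\lim_k\langle u_k,u_l^*\rangle=0$ for every $l$, dominated convergence gives (2).

If $\nu(\NN)=\infty$, split $\NN$ into consecutive finite intervals $F_n$ with $\nu_n=\nu(F_n)\ge16^n$. Take $(e_k^*)_{k\in F_n}$ as in \eqref{eq:Dv}, and put $u_k^*=2^n\nu_n^{-1}e_k^*$ for $k\in F_n$. We have $\sum_{k\in F_n}|\langle e,e_k^*\rangle|^2\le\|e\|^2$, and $\sum_{k\in F_n}|\langle y_k,x^*\rangle|^2\le\nu_n$ for $\|x^*\|\le1$. By the Cauchy--Schwarz inequality,
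\[
\Big\|\sum_{k\in F}\langle e,u_k^*\rangle y_k\Big\|\le2^n\nu_n^{-1/2}\|e\|\le2^{-n}\|e\|,\qquad F\subset F_n.
\]
This proves (1). Choose $|c_k|\le1$ with $\|\sum_{k\in F_n}c_ky_k\|=\nu_n$. For $k\in F_n$ take $u_k$ with $\|u_k\|\le2^{-n}$ and $\langle u_k,e_k^*\rangle=2^{-n}c_k/3$. Then (2) is clear, and each block $\sum_{k\in F_n}\langle u_k,u_k^*\rangle y_k$ has norm $1/3$.
\end{proof}

\begin{theorem}\label{thm:U}
Let $A$ be an unbounded generator, $U$ an infinite-dimensional Banach space, and $E\subset(0,\tau]$ a nonempty compact null set. Then there are $B_0\in\cL(U,X)$ and a bounded function $u\colon[0,\tau]\to U$, smooth outside $E$, such that $B_0u$ is weakly continuous and $\Sigma(B_0u)=E$.

If $E=\{\tau\}$ and $\rho\colon[0,\tau)\to(0,\infty)$ is continuous and not integrable, then one can also achieve $\|u'(t)\|\le\rho(t)$ for all $t<\tau$.
\end{theorem}

\begin{proof}
We choose cut-offs $\alpha_k,\beta_k$, supported in $(0,\infty)$ and equal to $1$ near $E$, and vectors $z_k\in D(A^2)$ for which $y_k=Az_k$ has norm $1$. With $\varphi_k=\alpha_k-\beta_k$, we require that
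\begin{enumerate}
\item[(a)] $\alpha_k=1$ on $\supp\beta_k$, $\beta_k=1$ on $\supp\alpha_{k+1}$, and $\supp\alpha_k$ lies within distance $1/k$ of $E$;
\item[(b)] $\big(\|\alpha_k\|_{\rC^2}+\sum_{j<k}\|\varphi_j\|_{\rC^2}\big)\|z_k\|\le2^{-k}$;
\item[(c)] $|\supp\beta_k|\,\|y_k\|_{X_1}\le2^{-k}$.
\end{enumerate}
The choices can be made in the order $\alpha_1,z_1,\beta_1,\alpha_2,\dots$, by (F3) and because $E$ is a compact null set. The conditions persist along subsequences, so we may assume that $(z_k)$ is separated.

Apply Lemma \ref{lem:U} to $(y_k)$ and put $u=\sum_j\varphi_ju_j$. By (a), we have $0\le\varphi_j\le1$, at most one $\varphi_j$ is nonzero at each point, and the sum is locally finite outside $E$. Thus $u$ is bounded, and smooth outside $E$. For $x^*\in X^*$ the series $\sum_j\varphi_j\langle B_0u_j,x^*\rangle$ converges uniformly, by Lemma \ref{lem:U}(2). So $B_0u$ is weakly continuous.

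We have $B_0u=\sum_k\gamma_ky_k$ with $\gamma_k(t)=\langle u(t),u_k^*\rangle$, and the partial sums are uniformly bounded by the Banach--Steinhaus theorem. Let
\[
\xi_k=\langle u_k,u_k^*\rangle\alpha_k+\sum_{j<k}\langle u_j,u_k^*\rangle\varphi_j.
\]
Then $|\xi_k|\le1$, $|\gamma_k|\le1$, and $\gamma_k=\xi_k$ outside $\supp\beta_k$. By (F2),
\begin{align*}
\cS*(\xi_ky_k)+\xi_kz_k&=\cS*(\xi_k'z_k),\\
A\big(\cS*(\xi_k'z_k)\big)&=\cS*(\xi_k''z_k)-\xi_k'z_k.
\end{align*}
We estimate the right-hand sides by (b), and $\cS*((\gamma_k-\xi_k)y_k)$ by (c) and (F1). This gives
\[
\big\|\big(\cS*(\gamma_ky_k)\big)(t)+\xi_k(t)z_k\big\|_{X_1}\le C2^{-k},\qquad t\in[0,\tau].
\]
Hence $x_{B_0u}(t)+\sum_k\xi_k(t)z_k\in D(A)$. By \eqref{eq:sep}, $x_{B_0u}(t)\in D(A)$ if and only if $\sum_k\xi_k(t)y_k$ converges. If $t\in E$, then $\xi_k(t)=\langle u_k,u_k^*\rangle$ and the series diverges. If $t\notin E$, then $\xi_k(t)=\gamma_k(t)$ for large $k$ and the series converges.

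For the last assertion, note that every interval $(\tau-\delta,\tau)$ supports a smooth function $\theta$ with $0\le\theta\le\rho$ and integral $1$. All the cut-offs can therefore be chosen with derivative bounded by $\rho$ on $[0,\tau)$. By (a), at most one of these derivatives is nonzero at any point.
\end{proof}

Let $\cS_{-1}$ and $A_{-1}$ denote the extensions of $\cS$ and $A$ to the extrapolation space $X_{-1}$. An operator $B\in\cL(U,X_{-1})$ is \emph{$\rL^\infty$-admissible} if $\int_0^\tau S_{-1}(\tau-s)Bu(s)\dd s\in X$ for all $u\in\rL^\infty((0,\tau),U)$.

\begin{corollary}\label{cor:U}
Fix an infinite-dimensional Banach space $U$. Then $A$ is bounded if and only if every $B\in\cL(U,X_{-1})$ is $\rL^\infty$-admissible.
\end{corollary}

\begin{proof}
If $A$ is bounded, then $X_{-1}=X$. Otherwise apply Theorem \ref{thm:U} with $E=\{\tau\}$ and put $B=A_{-1}B_0$. The integral equals $A_{-1}x_{B_0u}(\tau)$, which does not lie in $X$.
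\end{proof}

\begin{remark}
These statements are sharp in three respects.
\begin{itemize}
\item If $\dim U<\infty$, then every $B\in\cL(U,X_{-1})$ is $\rL^\infty$-admissible for every exponentially stable analytic contraction semigroup on a Hilbert space \cite[Theorem 1]{JSZ}.
\item If $\rho$ is integrable, then $\|u'\|\le\rho$ implies $B_0u\in\rW^{1,1}((0,\tau),X)$, and hence $\Sigma(B_0u)=\emptyset$.
\item Weak continuity cannot be replaced by norm continuity. In Kato's example $\Sigma(f)$ is empty for all continuous $f$.
\end{itemize}
\end{remark}

\section{Comments on inhomogeneities with compact range}\label{sec:ex}

One might hope that Theorem \ref{thm:U} holds for all null $G_\delta$-sets. In view of Baillon's theorem, one might also expect that $f$ can be taken continuous in Theorem \ref{thm:main} when $X$ does not contain $c_0$. The following example disproves both, the first because every operator from $U=c_0$ to $\ell^2$ is compact.

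\begin{example}
Let $X=\ell^2$, $\tau=1$ and $Ax=(-\lambda_kx_k)_k$ with $\lambda_k=2^{k^2}$. Let $\mathcal I_k$ consist of those intervals $[m2^k/\lambda_k,(m2^k+1)/\lambda_k]$, $m\ge1$, which lie in $(0,1]$. Their total length is at most $2^{-k}$. So the set $E$ of points covered by $\mathcal I_k$ for infinitely many $k$ is null. We claim that $E\not\subset\Sigma(f)$ for every measurable $f$ with relatively compact range.

Let $f=(f_j)_j$ be such a function, with $\|f(s)\|\le1$ for all $s$. Then
\[
\delta_k=\sup_s\Big(\sum_{j\ge k}|f_j(s)|^2\Big)^{1/2}\longrightarrow0.
\]
The functions $a_j(t)=\lambda_j\int_0^te^{-\lambda_j(t-s)}f_j(s)\dd s$ are $2\lambda_j$-Lipschitz, and $x_f(t)\in D(A)$ if and only if $(a_j(t))_j\in\ell^2$. For $I=[c,d]\in\mathcal I_k$, the Cauchy--Schwarz inequality and Fubini's theorem give
\[
\int_I\sum_{j\ge k}|a_j(t)|^2\dd t\le\int_0^de^{-\lambda_k(c-s)_+}\sum_{j\ge k}|f_j(s)|^2\dd s\le2\delta_k^2|I|.
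\]
Hence $\sum_{j\ge k}|a_j(t_0)|^2\le4\delta_k^2$ at some point $t_0$ in the middle half of $I$. If $l>k\ge3$, there is $I'\in\mathcal I_l$ with $I'\subset[t_0,t_0+2^{l+1}/\lambda_l]\subset I$. For $t\in I'$ we obtain
\[
\Big(\sum_{k\le j<l}|a_j(t)|^2\Big)^{1/2}\le2\delta_k+\frac{2^{l+1}}{\lambda_l}\sum_{j<l}2\lambda_j\le2\delta_k+2^{4-l}.
\]
Choose $3\le k_1<k_2<\cdots$ with $\sum_i\delta_{k_i}<\infty$. Iterating the last step gives nested intervals $I_i\in\mathcal I_{k_i}$. Their common point $t$ belongs to $E$ and satisfies $(a_j(t))_j\in\ell^2$, as claimed.
\end{example}

\begin{thebibliography}{99}

\bibitem{AP} J.~Alvarez and C.~P\'erez, \emph{Estimates with $A_\infty$ weights for various singular integral operators}, Boll. Un. Mat. Ital. A (7) 8 (1994), 123--133.

\bibitem{APS} S.~Arora, P.~Preu\ss ler and F.~L.~Schwenninger, \emph{ISS and integral ISS coincide for linear systems with bounded inputs}, arXiv:2609.40348 (2026).

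\bibitem{Bai} J.-B.~Baillon, \emph{Caract\`ere born\'e de certains g\'en\'erateurs de semi-groupes lin\'eaires dans les espaces de Banach}, C. R. Acad. Sci. Paris S\'er. A-B 290 (1980), A757--A760.

\bibitem{BR} J.~Bourgain and H.~P.~Rosenthal, \emph{Applications of the theory of semi-embeddings to Banach space theory}, J. Funct. Anal. 52 (1983), 149--188.

\bibitem{deS} L.~de Simon, \emph{Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova 34 (1964), 205--223.

\bibitem{Die} J.~Diestel, \emph{Sequences and Series in Banach Spaces}, Springer, 1984.

\bibitem{DJT} J.~Diestel, H.~Jarchow and A.~Tonge, \emph{Absolutely Summing Operators}, Cambridge Univ. Press, 1995.

\bibitem{Dore} G.~Dore, \emph{Maximal regularity in $L^p$ spaces for an abstract Cauchy problem}, Adv. Differential Equations 5 (2000), 293--322.

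\bibitem{Duo} J.~Duoandikoetxea, \emph{Fourier Analysis}, Amer. Math. Soc., 2001.

\bibitem{EG} B.~Eberhardt and G.~Greiner, \emph{Baillon's theorem on maximal regularity}, Acta Appl. Math. 27 (1992), 47--54.

\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{FS} I.~Farah and S.~Solecki, \emph{Borel subgroups of Polish groups}, Adv. Math. 199 (2006), 499--541.

\bibitem{JSW} B.~Jacob, F.~L.~Schwenninger and J.~Wintermayr, \emph{A refinement of Baillon's theorem on maximal regularity}, Studia Math. 263 (2022), 141--158; arXiv:2008.00459.

\bibitem{JSZ} B.~Jacob, F.~L.~Schwenninger and H.~Zwart, \emph{On continuity of solutions for parabolic control systems and input-to-state stability}, J. Differential Equations 266 (2019), 6284--6306.

\bibitem{KL} N.~J.~Kalton and G.~Lancien, \emph{A solution to the problem of $L^p$-maximal regularity}, Math. Z. 235 (2000), 559--568.

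\bibitem{Kat} Y.~Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed., Cambridge Univ. Press, 2004.

\bibitem{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Lup} M.~Lupini, \emph{Complexity classes of Polishable subgroups}, arXiv preprint (2022).

\bibitem{PS} P.~Preu\ss ler and F.~L.~Schwenninger, \emph{Implications of structured continuous maximal regularity}, arXiv:2605.12121 (2026).

\bibitem{Ste} E.~M.~Stein, \emph{On limits of sequences of operators}, Ann. of Math. (2) 74 (1961), 140--170.

\bibitem{Zah} Z.~Zahorski, \emph{Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue}, Bull. Soc. Math. France 74 (1946), 147--178.

\end{thebibliography}

\end{document}
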